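# A short proof of the persistence of noncompact normally hyperbolic invariant manifolds in bounded geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eldering proved that a noncompact, possibly immersed, normally attracting invariant manifold in a Riemannian manifold of bounded geometry persists under $C^1$-small perturbations, with optimal $C^{k,\alpha}$ smoothness. We give a short proof of the full theorem. We push the manifold forward by the perturbed flow and read its images as graphs in normal coordinates. One mean value estimate gives convergence and uniqueness, and one chain rule identity gives smoothness and closeness. The proof also improves the closeness from $C^{k-1}$ to $C^k$.

## 1. Introduction

### Previous results

Persistence of compact normally hyperbolic invariant manifolds is due to Fenichel [F] and to Hirsch, Pugh and Shub [HPS]. Noncompact versions in Euclidean and Banach spaces were proved by Sakamoto [S], by Bates, Lu and Zeng [BLZ], and by Chen [C].

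The theorem for ambient manifolds of bounded geometry is Eldering's [E1, Theorem 3.1]. To my knowledge his is the only proof in this generality. It occupies two chapters and several appendices of the monograph [E2].

More elementary proofs are known in other settings.

- Berger and Bounemoura [BB] give a short proof for compact manifolds, using Schauder's theorem. They obtain $C^r$ smoothness for integer $r$ under $C^r$-small perturbations.
- Capiński and Zgliczyński [CZ] use higher order cones. They obtain compact $C^k$ manifolds for $C^{k+1}$ maps.
- Yang [Y] treats graphs in Euclidean space, with integer smoothness.

MacDonald's recent graph transform treatment [M] concerns precompact pieces of locally invariant manifolds. None of these works contains Eldering's theorem.

### What is new

The contribution is the proof. It replaces the main constructions of [E1, E2] as follows.

| In [E1, E2] | Here |
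|---|---|
| Smooth approximation of $M$, embedding of the normal bundle in a trivial bundle, extension of the dynamics | Normal coordinates composed with a shear (Lemma 1) |
| Perron contraction on spaces of curves | A mean value estimate (Lemma 3) |
| Fibre contraction, formal tangent bundles, recovery of true derivatives | The chain rule identity (9) |
| Holonomy estimates for uniform continuity | The scalar inequality (10) |

Two choices make this possible. First, our charts do not share a common vertical fibration. The normal bundle, which loses a derivative, is used only to keep track of sheets, so nothing has to be smoothed. Second, we estimate derivatives only on the images of $M$, which are already $C^k$. Their derivatives need only be bounded and equicontinuous.

Beyond the coordinate description of bounded geometry, the tools are the inverse function theorem, Gronwall's inequality and the Arzelà–Ascoli theorem.

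The underlying ideas are classical. Iterating graphs goes back to Hadamard [Ha]. Taking a long time step and differentiating the iterates is in [F]. Local graphs in exponential charts, and the pull-back to a tube around an immersed manifold, appear in [HPS] and [E2]. Deducing smoothness from uniform convergence and a priori bounds is the method of Lanford [L] and Henry [He]; see [KMW] for a recent use.

## 2. The theorem

Fix an integer $k\ge2$ and $\alpha\in[0,1]$, and put $r=k+\alpha$.

**Uniformity.** A *modulus* is a bounded nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ such that $\omega(t)\to0$ as $t\to0$ and $\omega(t)\le Ct^\alpha$ for some $C$. A family of maps on convex open subsets of Euclidean spaces is *uniformly $C^{j,\alpha}$* if the derivatives of order at most $j$ have a common bound and those of order $j$ have a common modulus of continuity.

**Bounded geometry.** Let $Q$ be a complete Riemannian manifold with positive injectivity radius, whose curvature and its covariant derivatives are bounded. In normal coordinates on balls of a fixed radius, the metric and its inverse then have uniformly bounded derivatives [Ei]. Hence so do the exponential map and the coordinate changes. We need the latter bounds only up to order $k+1$.

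A vector field is $C^{k,\alpha}_{b,u}$ if its expressions in these charts are uniformly $C^{k,\alpha}$. We write $\|\cdot\|_j$ for the supremum of their $C^j$ norms.

**Submanifolds.** Let $\iota:M\to Q$ be an immersion, not necessarily injective, with normal bundle $N$. Following [E2], $M$ is $C^{k,\alpha}_{b,u}$ if $\iota$ maps a neighbourhood of each $p\in M$ diffeomorphically onto
$$\{\exp_{\iota p}(x+h_p(x)) : x\in T_pM,\ |x|<R_0\}.$$
Here $R_0>0$ is fixed, and the $h_p$ form a uniformly $C^{k,\alpha}$ family of $N_p$-valued maps with $h_p(0)=0$ and $Dh_p(0)=0$.

**Normal hyperbolicity.** Let $v$ be a vector field tangent to $M$, with flow $\Phi^t$ on $Q$ and on $M$. If $M$ is $r$-normally hyperbolic with empty unstable bundle in the sense of [E1], there is an invariant splitting $\iota^*TQ=TM\oplus E^-$ with bounded projection $\pi_-$ onto $E^-$. There are also constants $K\ge1$, $\rho_M\ge0$ and $\rho_-<-r\rho_M$ such that
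$$\|D\Phi^{-t}|_{TM}\|\le Ke^{\rho_Mt},\qquad \|D\Phi^t\,\pi_-\|\le Ke^{\rho_-t}\qquad(t\ge0).\tag{1}$$
We use nothing else from that definition.

**Neighbourhoods.** We identify $M$ with the zero section of $N$. Since $M$ may be immersed, its $\eta$-neighbourhood is, as in [E2], the tube
$$N(\eta)=\{\nu\in N:|\nu|<\eta\}.$$
It is mapped to $Q$ by $\exp$, and vector fields are pulled back to it. For a uniformly embedded $M$ it is the ordinary neighbourhood.

Uniqueness is understood among complete submanifolds. This is necessary: for $\dot x=0$, $\dot y=-y$, every open interval of the $x$-axis is invariant and diffeomorphic to the axis.

**Theorem.** *Let $Q$ have bounded geometry, and let $v\in C^{k,\alpha}_{b,u}$. Let $M$ be a connected, complete, immersed $C^{k,\alpha}_{b,u}$ submanifold that is $r$-normally hyperbolic for $v$ with empty unstable bundle. For every sufficiently small $\eta>0$ there is $\delta_0>0$ such that the following holds for every $\tilde v\in C^{k,\alpha}_{b,u}$ with $\|\tilde v-v\|_1<\delta_0$.*

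**(a) Existence.** *The tube $N(\eta)$ contains a complete submanifold $\tilde M$ that is invariant under the flow of $\tilde v$. It is the image of a $C^{k-1}$ section $\sigma$ of $N$, and so is diffeomorphic to $M$.*

**(b) Uniqueness.** *Every invariant subset of $N(\eta)$ lies in $\tilde M$, and $\tilde M$ is the only complete invariant submanifold of $N(\eta)$ diffeomorphic to $M$. In $Q$ itself, every invariant subset of the metric $\eta$-neighbourhood of $\iota(M)$ lies in the closure of $\exp\tilde M$.*

**(c) Smoothness.** *The manifold $\tilde M$, immersed in $Q$ by $\exp$, is $C^{k,\alpha}_{b,u}$.*

**(d) Closeness.** *In normal coordinates at $p\in M$, the manifold $\tilde M$ is the graph of a function $h_p+\tilde s_p$ over a ball whose radius is independent of $p$ and $\tilde v$. For $1\le j\le k$,*
$$\sup_p\|\tilde s_p\|_{C^j}\to0\quad\text{as}\quad\|\tilde v-v\|_j\to0.$$
*If $j\le k-1$, the section $\sigma$ also tends to $0$ in $C^j$.*

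Parts (a)–(c), together with the case $j=k-1$ of (d), give Theorem 3.1 of [E1]. Neither $\delta_0$ nor the convergence in (d) depends on higher norms of $\tilde v$.

## 3. Charts and flows

Write $B_\rho$ for an open ball of radius $\rho$ about the origin. We use the inverse function theorem in its usual quantitative form.

**(IFT)** *Let $u$ be $C^1$ on $B_\rho$. Suppose $\|A^{-1}Du-I\|\le\frac13$ for an invertible linear map $A$ with $\|A^{-1}\|\le\frac23m$. Then $u$ is a diffeomorphism onto an open set containing $u(0)+B_{\rho/m}$, and $u^{-1}$ is $m$-Lipschitz.*

By the chain rule, uniformly $C^{j,\alpha}$ families with $j\ge1$ are preserved by composition and by taking such inverses on balls.

Let $W_p(\rho)$ be the box $B_\rho\times B_\rho\subset T_pM\times N_p$, and put
$$c_p(x,y)=\exp_{\iota p}(x+h_p(x)+y).$$
These are uniformly $C^{k,\alpha}$ charts of $Q$ that flatten the sheet of $M$ through $p$. We lift them to $N$.

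**Lemma 1.** *There are $R>0$ and open $C^1$ embeddings $\chi_p:W_p(R)\to N$ with $\exp\circ\chi_p=c_p$, such that*
$$\chi_p(0,y)=y\in N_p,\qquad \chi_p(x,y)\in M\iff y=0,\qquad |\chi_p(x,y)|\le2|y|.\tag{2}$$
*Moreover, $Dc_p$ and its inverse have norm at most $2$ on $W_p(R)$.*

*Proof.* Since $Dc_p(0)=I$, the derivative $Dc_p$ is as close to an isometry as we wish on a box of uniform size.

Let $n_p(x,y)$ be the normal component of $\partial_yc_p(x,0)\,y$, based at the point of $M$ with coordinate $x$. Then $n_p$ is a local trivialization of $N$, with $n_p(0,y)=y$ and $|n_p(x,y)|\le\frac43|y|$ for uniformly small $x$.

The maps
$$E_p=c_p^{-1}\circ\exp\circ\, n_p$$
are built from $h_p$, $Dh_p$, the metric and the exponential map. So they are uniformly $C^{k-1,\alpha}$ on a ball of uniform size. They fix $\{x=0\}$ and $\{y=0\}$ pointwise, so $DE_p(0)=I$.

As $k-1\ge1$, (IFT) gives $\frac32$-Lipschitz inverses $E_p^{-1}$ on boxes $W_p(R)$ of uniform size. These also fix both subspaces pointwise. Hence $\chi_p=n_p\circ E_p^{-1}$ satisfies (2). ∎

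Let $U\subset N$ be the union of the images of the $\chi_p$. On $U$ the map $\exp$ is a local diffeomorphism. Give $U$ the smooth structure, metric and vector fields pulled back from $Q$, and let $d$ be its path distance.

From now on we work in $U$, where $M$ is embedded. Each $\chi_p$ is a normal coordinate chart composed with the shear $(x,y)\mapsto(x,y+h_p(x))$. It changes lengths by a factor of at most $2$, so its image contains the $R/4$-neighbourhood of $\chi_p(W_p(R/2))$.

**The time step.** Since $\rho_-+r\rho_M<0$, we can fix $T>0$ so large that
$$\lambda=3Ke^{\rho_-T}\quad\text{and}\quad\mu=3Ke^{\rho_MT}\quad\text{satisfy}\quad\lambda\mu^r\le\tfrac12.\tag{3}$$
As $\mu\ge3$, we have $\lambda\le\frac1{18}$, and $\lambda\mu^j\le\frac12$ for $j\le k$.

Let $\tilde\Phi^t$ be the local flow of $\tilde v$ on $U$, and put
$$f=\Phi^T,\qquad g=\tilde\Phi^T,\qquad \delta=\|\tilde v-v\|_1\le1.$$
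*Constants in $O(\cdot)$ depend only on $Q,M,v,R,T$.*

To each $q\in M$ and $x_0\in T_qM$ with $|x_0|<R/2$ we attach
$$p=f^{-1}(\chi_q(x_0,0))\in M,\qquad F=\chi_q^{-1}\circ f\circ\chi_p,\qquad G=\chi_q^{-1}\circ g\circ\chi_p.\tag{4}$$
The next lemma is the usual dependence of a flow on its data.

**Lemma 2.**

1. *If $p\in M$ and $d(z,p)+\delta$ is smaller than a fixed constant, then $\tilde\Phi^t(z)$ is defined for $|t|\le T$, and $d(\tilde\Phi^tz,\Phi^tp)=O(d(z,p)+\delta)$.*
2. *For small $\delta$, the maps $F$ and $G$ are defined on boxes of a fixed size. As $(q,x_0)$ varies they form uniformly $C^{k,\alpha}$ families. The bounds for $G$ may depend on $\tilde v$.*
3. *We have $\|G-F\|_{C^1}=O(\delta)$. For $1\le j\le k$, we have $\sup_{q,x_0}\|G-F\|_{C^j}\to0$ as $\|\tilde v-v\|_j\to0$.*

*Proof.* Around each point of $M$, the set $U$ contains a normal coordinate ball of fixed radius. Cut the $\Phi$-orbit segment of $p$ into a fixed number of pieces, each lying well inside one such ball. Gronwall's inequality on each piece gives statement 1.

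In one chart, $J_i=D^i\tilde\Phi^t$ solves
$$\dot J_i=D\tilde v(\tilde\Phi^t)J_i+\big(\text{a polynomial in } D^l\tilde v(\tilde\Phi^t),\ l\le i,\text{ and } J_l,\ l<i\big).$$
By induction on $i\le k$, Gronwall's inequality bounds $J_i$. Applied to the difference of the solutions at two initial points, it gives a modulus for $J_i$.

To compare with the flow of $v$, subtract the two equations and use
$$\|D^l\tilde v(\tilde\Phi^t)-D^lv(\Phi^t)\|\le\|\tilde v-v\|_l+\|D^lv(\tilde\Phi^t)-D^lv(\Phi^t)\|.$$
The last term is $O(\delta)$ for $l<k$, and tends to $0$ with $\delta$ for $l=k$. This proves statements 2 and 3 for each piece.

Finally, $F$ and $G$ are compositions of a fixed number of such pieces with the same coordinate changes and shears. The chain rule, with differences split in the same way, gives statements 2 and 3. ∎

## 4. The invariant set

We fix a small $\varepsilon>0$ and assume $\delta\le\varepsilon^3$. Finitely many smallness conditions on $\varepsilon$ will appear, all independent of $\tilde v$. From now on $W_p=W_p(\varepsilon)$, and $|x_0|<\varepsilon$ in (4).

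### The map in a box

Write $F=(X_0,Y_0)$ and $G=(X,Y)$. We have $F(0)=(x_0,0)$, and $Y_0(x,0)=0$ because $M$ is invariant. Also
$$DF(0)=D\chi_q(x_0,0)^{-1}Df(p).$$
Put $A=\partial_xX_0(0)$. By (1), $\|A^{-1}\|\le\frac23\mu$. The $TM$-component of a vector $\xi$ contributes nothing to $DY_0(0)\xi$, so $DY_0(0)=DY_0(0)\pi_-$. Thus (1) also gives $\|\partial_yY_0(0)\|\le\frac23\lambda$.

Since $D^2F=O(1)$ and $\|G-F\|_{C^1}=O(\delta)$, on $W_p$ we obtain
$$\begin{gathered}\partial_xX=A+O(\varepsilon),\qquad \partial_yX=O(1),\\ \partial_xY=O(|y|+\delta),\qquad \|\partial_yY\|\le\tfrac34\lambda,\qquad |Y|\le\lambda|y|+O(\delta).\end{gathered}\tag{5}$$

Let $V=\{\nu\in N:|\nu|\le\varepsilon^2\}\subset U$. Then $g(V)\subset V$. Indeed, for $\nu\in V\cap N_p$, take $q=f(p)$ and $x_0=0$. By (2) and (5),
$$|g(\nu)|\le2|Y(0,\nu)|\le2\lambda\varepsilon^2+O(\varepsilon^3)\le\varepsilon^2.$$

Next, $G$ accounts for every point of $g(V)$ above $x_0$. With $p$ as in (4),
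$$z\in V,\quad g(z)=\chi_q(x_0,y_0),\quad (x_0,y_0)\in W_q\quad\Longrightarrow\quad z\in\chi_p(W_p).\tag{6}$$
To see this, note that $z$ is within $O(\varepsilon^2)$ of $M$. By Lemma 2(1), so is $g(z)$. As $M$ is $\{y=0\}$ in the chart $\chi_q$, we get $y_0=O(\varepsilon^2)$, and hence $d(g(z),f(p))=O(\varepsilon^2)$. Lemma 2(1) with $t=-T$ gives $d(z,p)=O(\varepsilon^2)$, which proves (6).

### Thin graphs

Call a set $S\subset V$ a *thin graph* if, for every $p\in M$, the set $\chi_p^{-1}(S)\cap W_p$ is the graph of a $C^k$ function $s_p:B_\varepsilon\to N_p$ with $\|Ds_p\|\le\varepsilon$. In that case $|s_p(0)|\le\varepsilon^2$ by (2), so $|s_p|\le2\varepsilon^2$. The manifold $M$ is a thin graph, with $s_p=0$.

For any $Z\subset V$ put
$$\operatorname{gap}(Z,S)=\sup\{|y-s_p(x)| : p\in M,\ (x,y)\in W_p,\ \chi_p(x,y)\in Z\}.$$
This is at most $2\varepsilon\le1$.

**Lemma 3.** *If $S$ is a thin graph, then so is $g(S)$, and $\operatorname{gap}(g(Z),g(S))\le\frac12\operatorname{gap}(Z,S)$ for all $Z\subset V$.*

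*Proof.* Fix $(q,x_0)$, and take $p$ and $G$ from (4). Put $s=s_p$ and
$$(u(x),w(x))=G(x,s(x)),\qquad x\in B_\varepsilon.$$
By (5),
$$u(0)=x_0+O(\varepsilon^2),\qquad Du=A+O(\varepsilon),\qquad w=O(\varepsilon^2),\qquad \|Dw\|\le\lambda\varepsilon.$$
By (IFT), $u$ has a $\mu$-Lipschitz $C^k$ inverse, and its image contains the closed ball of radius $\varepsilon/(2\mu)$ about $x_0$.

By (6), the points of $\chi_q^{-1}(g(S))\cap W_q$ above $x_0$ are exactly the points $(u(x),w(x))$ with $u(x)=x_0$. There is exactly one such point. As $x_0$ was arbitrary, $\chi_q^{-1}(g(S))\cap W_q$ is the graph of a function $s'$ on $B_\varepsilon$, and
$$s'(u(x))=w(x)\qquad\text{whenever }|u(x)|<\varepsilon.\tag{7}$$
Near $x_0$, therefore, $s'=w\circ u^{-1}$ is $C^k$ and $\|Ds'\|\le\lambda\mu\varepsilon\le\varepsilon$. So $g(S)$ is a thin graph.

Now let $z\in Z$ with $g(z)=\chi_q(x_0,y_0)$ and $(x_0,y_0)\in W_q$. By (6), $z=\chi_p(x,y)$ with $(x,y)\in W_p$. Put $\Delta=|y-s(x)|\le\operatorname{gap}(Z,S)$. The mean value inequality in $y$ gives
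$$|x_0-u(x)|=O(\Delta),\qquad |y_0-w(x)|\le\lambda\Delta.$$
The point $x_1=u^{-1}(x_0)$ thus satisfies $|x_1-x|=O(\Delta)$. Hence
$$|y_0-s'(x_0)|\le\lambda\Delta+|w(x)-w(x_1)|\le(\lambda+O(\varepsilon))\Delta\le\tfrac12\Delta.\qquad∎$$

### The limit

Put
$$S_n=g^n(M),\qquad V_n=g^n(V),\qquad \tilde M=\bigcap_{n\ge0}V_n.$$
The sets $V_n$ decrease. They are closed in $U$, because $V_{n+1}=\{z\in V:\tilde\Phi^{-T}z\in V_n\}$.

By Lemma 3, each $S_n$ is a thin graph, with functions $s_{n,p}$, and $\operatorname{gap}(V_n,S_n)\le2^{-n}$. For $m\ge n$ we have $S_m\subset V_n$, so $|s_{m,p}-s_{n,p}|\le2^{-n}$. Thus $s_{n,p}$ converges uniformly to a function $\tilde s_p$.

In the box $W_p$, the set $\tilde M$ is exactly the graph of $\tilde s_p$. It lies in the graph by the gap estimate, and it contains the graph because each $V_n$ is closed. In particular, by (2), $\tilde M$ is the image of the section $\sigma(p)=\tilde s_p(0)$.

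For $0\le j\le k$ define
$$a_j=\sup_{n,p,x}\|D^js_{n,p}(x)\|.$$
By (5) and (7),
$$|s'(u)|\le\lambda|s|+O(\delta),\qquad \|Ds'(u)\|\le\lambda\mu\|Ds\|+O(|s|+\delta).$$
Since $s_{0,p}=0$ and $\lambda\le\lambda\mu\le\frac12$, induction on $n$ gives
$$a_0+a_1=O(\delta).\tag{8}$$

### Invariance

As $g$ is injective, $g(\tilde M)=\tilde M$. Conversely, *any $Z\subset V$ with $g(Z)=Z$ lies in $\tilde M$*, since $Z=g^n(Z)\subset V_n$ for all $n$.

Let $|t|\le\varepsilon^3$. By (2), (8) and the bound on $\tilde v$, every $z\in\tilde M$ satisfies $|\tilde\Phi^tz|=O(\varepsilon^3)$. So $Z=\tilde\Phi^t(\tilde M)$ lies in $V$. It satisfies $g(Z)=Z$, because $g$ commutes with the flow. Therefore $\tilde\Phi^t(\tilde M)\subset\tilde M$ for $|t|\le\varepsilon^3$. It follows that $\tilde\Phi^t(\tilde M)=\tilde M$ for all $t\in\mathbb R$.

## 5. Smoothness and closeness

**Lemma 4.** *The family $(s_{n,p})$ is uniformly $C^{k,\alpha}$. For $1\le j\le k$, we have $a_j\to0$ as $\|\tilde v-v\|_j\to0$.*

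*Proof.* Take $s=s_{n,p}$ and $s'=s_{n+1,q}$. Then (7) reads
$$s'\big(X(x,s(x))\big)=Y(x,s(x)).$$
Differentiate $j$ times, where $2\le j\le k$, and collect the terms containing $D^js$ or $D^js'$. This gives
$$D^js'(u)[Du,\dots,Du]=\Lambda\,D^js+\partial_x^jY+P_j,\qquad \Lambda=\partial_yY-Ds'(u)\,\partial_yX.\tag{9}$$
Derivatives of $G=(X,Y)$ are evaluated at $(x,s(x))$. The remainder $P_j$ is a universal polynomial in the $D^iG$ with $1\le i\le j$, and in the lower derivatives $D^is$ and $D^is'(u)$ with $1\le i<j$. *Every monomial of $P_j$ contains at least one of these lower derivatives.*

By (5) and $\|Ds'\|\le\varepsilon$, we have $\|\Lambda\|\le\frac34\lambda+O(\varepsilon)\le\lambda$. Recall also that $\|(Du)^{-1}\|\le\mu$.

*Bounds.* Suppose $a_1,\dots,a_{j-1}$ are finite; for $j=2$ this is (8). By Lemma 2(2),
$$b_j=\sup\|\partial_x^jY+P_j\|$$
is finite, the supremum being over all $n,q,x_0,x$. Evaluate (9) at $x=u^{-1}(x_0)$. Since $\lambda\mu^j\le\frac12$,
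$$\sup_q\|D^js_{n+1,q}\|_\infty\le\tfrac12\sup_p\|D^js_{n,p}\|_\infty+\mu^jb_j.$$
As $s_{0,p}=0$, this gives $a_j\le2\mu^jb_j$. By induction, $a_0,\dots,a_k$ are finite.

*Closeness.* Let $\|\tilde v-v\|_j\to0$. By (8) and induction we may assume that $j\ge2$ and $a_0,\dots,a_{j-1}\to0$.

By Lemma 2(3), $G-F\to0$ uniformly in $C^j$. So the $D^iG$ with $i\le j$ stay bounded, and $P_j\to0$ uniformly. Also $\partial_x^jY(x,s(x))\to0$ uniformly, because $a_0\to0$ and the functions $\partial_x^jY_0$ are uniformly equicontinuous and vanish on $\{y=0\}$. Hence $a_j\le2\mu^jb_j\to0$.

*Modulus.* Fix $\tilde v$, and put
$$\Omega(t)=\sup\{\|D^ks_{n,p}(x)-D^ks_{n,p}(\bar x)\| : n\ge0,\ p\in M,\ |x-\bar x|\le t\}\le2a_k.$$
Solve (9) with $j=k$ for the top derivative:
$$D^ks'(u(x))=L(x)\,D^ks(x)+H(x),\qquad \|L(x)\|\le\theta:=\lambda\mu^k.$$
Here $L$ and $H$ are polynomials in $(Du)^{-1}$, in $D^iG(x,s(x))$ for $i\le k$, and in $D^is(x)$ and $D^is'(u(x))$ for $i<k$. All these quantities are uniformly bounded. By the bounds just proved, all are uniformly Lipschitz in $x$, except for $D^kG(x,s(x))$, which has a common modulus. So $L$ and $H$ have a common modulus.

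Let $x_0,\bar x_0\in B_\varepsilon$ with $|x_0-\bar x_0|\le t\le\varepsilon/(2\mu)$. Both points lie in the image of the map $u$ attached to $(q,x_0)$, and their preimages are at most $\mu t$ apart. Subtract the last formula at the two preimages and take suprema. Since $s_{0,p}=0$, we get
$$\Omega(t)\le\theta\,\Omega(\mu t)+\omega(t)\tag{10}$$
for some modulus $\omega$. After adding $2a_k\min(1,2\mu t/\varepsilon)$ to $\omega$, this holds for all $t\ge0$.

As $\Omega$ is bounded and $\theta<1$, iterating (10) gives
$$\Omega(t)\le\sum_{i\ge0}\theta^i\,\omega(\mu^it).$$
The sum tends to $0$ with $t$, by dominated convergence. By (3), it is at most
$$Ct^\alpha\sum_{i\ge0}(\lambda\mu^{k+\alpha})^i\le2Ct^\alpha.$$
So $\Omega$ is a modulus. This covers all $\alpha\in[0,1]$, including both endpoints. ∎

## 6. Proof of the Theorem

Let $0<\eta\le\varepsilon^2/4$. By (8), choose $\delta_0\le\varepsilon^3$ so that $\delta<\delta_0$ implies $a_0<\eta$. Then the invariant set $\tilde M$ lies in $N(\eta)$.

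By Lemma 4 and Arzelà–Ascoli, the uniform convergence $s_{n,p}\to\tilde s_p$ holds in $C^k$. Hence the family $(\tilde s_p)$ is uniformly $C^{k,\alpha}$, with $\|D^j\tilde s_p\|\le a_j$.

**Part (c).** The maps $x\mapsto\chi_p(x,\tilde s_p(x))$ parametrize $\tilde M$ near $\sigma(p)$, and their differentials are bounded below by $\frac12$. In normal coordinates at $\sigma(p)$ they are uniformly $C^{k,\alpha}$. Project them orthogonally to $T_{\sigma(p)}\tilde M$ and invert by (IFT). This writes $\tilde M$ as a uniformly $C^{k,\alpha}$ family of graphs over balls of a fixed radius in its own tangent spaces, as required.

**Parts (a) and (d).** The manifold $\tilde M$ is complete, because a Cauchy sequence eventually stays in a compact part of one of these graphs. The assertion about $\tilde s_p$ in (d) follows from (8) and Lemma 4.

For the assertions about $\sigma$, use the maps of Lemma 1 to write
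$$E_p^{-1}(x,\tilde s_p(x))=(\xi(x),\zeta(x)).$$
Then $\xi(0)=0$, and $\|D\xi-I\|\le\frac13$ for small $\varepsilon$. In the trivialization $n_p$, the section $\sigma$ equals $\zeta\circ\xi^{-1}$ on a ball of fixed radius. So $\sigma$ is $C^{k-1}$. It is a diffeomorphism onto $\tilde M$, with the bundle projection as its inverse.

The maps $E_p^{-1}$ are uniformly $C^{k-1,\alpha}$ and fix $\{y=0\}$. So if $\tilde s_p\to0$ in $C^j$ uniformly in $p$, with $j\le k-1$, then $(\xi,\zeta)\to(\mathrm{id},0)$ and $\sigma\to0$ in the same sense.

**Part (b).** An invariant set $Z\subset N(\eta)\subset V$ satisfies $g(Z)=Z$, so it lies in $\tilde M$. If $Z$ is a complete submanifold diffeomorphic to $M$, then $Z\to\tilde M$ is a local isometry from a complete manifold to a connected one. It is therefore onto.

Finally, a point of $Q$ at distance less than $\eta$ from $\iota p$ has the form $c_p(x,y)$ with $|y|\le2\eta$. By (2), it lies in $\exp V$. An invariant set $Z$ of such points therefore lies in $\exp V_n$ for every $n$. By the gap estimate, every point of $V_n$ is within $O(2^{-n})$ of $\tilde M$. Hence $Z$ lies in the closure of $\exp\tilde M$. ∎

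## 7. Sharpness of the closeness statement

Eldering [E1, remark 4 after Theorem 3.1] suggests that $\tilde M$ should be $C^{k,\alpha}$-close to $M$ when $\tilde v-v$ is $C^{k,\alpha}$-small. Part (d) proves this for $\alpha=0$. For $\alpha>0$, the following example shows that the $C^k$ norms in (d) cannot be replaced by $C^{k,\alpha}$ norms.

Take a compactly supported $h\in C^{k,\alpha}(\mathbb R)$ with $h(0)=h'(0)=0$ and $h^{(k)}(x)=|x|^\alpha$ near $0$. Take a smooth compactly supported $\beta$ with $\beta(t)=t$ near $0$. On $\mathbb R^2$ let
$$v_\tau(x,y)=\big(\tau,\,-\beta(y-h(x))\big).$$
The graph of $h$ is $r$-normally hyperbolic for $v_0$, with $\rho_M=0$ and $\rho_-=-1$. The perturbation $v_\tau-v_0$ is the constant $(\tau,0)$.

For small $\tau>0$, the persistent manifold is the graph of
$$\tilde h(x)=\int_0^\infty e^{-t}h(x-\tau t)\,dt,$$
since $\tau\tilde h'=h-\tilde h$. This equation also shows that $\tilde h\in C^{k+1}$. So $\varphi=\tilde h^{(k)}-h^{(k)}$ satisfies
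$$\varphi(x)+\varphi(-x)-2\varphi(0)=-2|x|^\alpha+o(|x|).$$
The $\alpha$-Hölder seminorm of $\varphi$ near $0$ is thus at least $1$, however small $\tau$ is.
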